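\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}

\title[A Berry-Esseen bound for Rademacher functionals]{A short proof of a Berry-Esseen bound\\ for functionals of Rademacher sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Malliavin-Stein bound of Krokowski, Reichenbachs and Th\"ale for the Kolmogorov distance between a Rademacher functional and a Gaussian random variable is given a short and self-contained proof. The remainder in Stein's method is identified as the error of the trapezoidal rule for a difference of two distribution functions. The argument shows that two of the four terms in the original bound can be deleted, with no change in the assumptions or in the other two terms.
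\end{abstract}

\maketitle

\section{Introduction}

The Malliavin-Stein method was introduced by Nourdin and Peccati \cite{NP} for Gaussian functionals. Nourdin, Peccati and Reinert \cite{NPR} transferred it to functionals of infinitely many independent random signs and obtained error bounds for smooth test functions. The Kolmogorov distance
$$d_K(F,N):=\sup_{x\in\R}\big|P(F\leq x)-P(N\leq x)\big|$$
between such a functional $F$ and a standard Gaussian random variable $N$ was treated by Krokowski, Reichenbachs and Th\"ale \cite{KRT}, following work of Schulte \cite{Sch} and of Eichelsbacher and Th\"ale \cite{ET} on the Poisson space. In terms of the discrete Malliavin operators $D$ and $L^{-1}$, which are defined in Section \ref{sec:prelim}, put
\begin{align*}
A(F)&:=\E\big[|1-\langle DF,-DL^{-1}F\rangle_{\ell^2(\N)}|\big]\,,\\
B(F)&:=\sup_{x\in\R}\E\big[\langle (DF)D\1_{\{F>x\}},|DL^{-1}F|\rangle_{\ell^2(\N)}\big]\,.
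\end{align*}
The main result of \cite{KRT}, Theorem 3.1 there, states that every centred $F\in\dom(D)$ satisfies
\begin{equation}\label{eq:KRT}
\begin{split}
d_K(F,N)&\leq A(F)+\frac{\sqrt{2\pi}}{4}\,\E\big[\langle(DF)^2,|DL^{-1}F|\rangle_{\ell^2(\N)}\big]\\
&\qquad+\E\big[\langle(DF)^2,|F\cdot DL^{-1}F|\rangle_{\ell^2(\N)}\big]+2B(F)\,.
\end{split}
\end{equation}
Its proof splits a Taylor remainder into a continuous part and a jump part. The first is handled by a weighted Lipschitz estimate for the solution of Stein's equation and the second by a distinction of four cases. Versions for non-symmetric signs are due to the same authors \cite{KRT2} and to D\"obler and Krokowski \cite{DK}.

\medskip

The simplest earlier approach known to us, and the closest to the present one, is that of Eichelsbacher, Redno\ss, Th\"ale and Zheng \cite[Section 3]{ERTZ}, which also covers non-symmetric signs. It uses that $z\mapsto zf_x(z)$ is non-decreasing for the solution $f_x$ of Stein's equation. This way of exploiting monotonicity was found by Shao and Zhang \cite{SZ} for exchangeable pairs and was brought to the Poisson space by Lachi\`eze-Rey, Peccati and Yang \cite{LPY}. It leads to a variant of \eqref{eq:KRT} whose remainder still contains $f_x$. The function $f_x$ is then eliminated by a second integration by parts, under the additional assumption that $(DF)|DL^{-1}F|$ lies in the domain of the divergence operator.

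\medskip

In this note we combine the monotonicity idea with the trapezoidal rule. We obtain
\begin{itemize}
\item[(i)] a proof of \eqref{eq:KRT} in which one elementary inequality deals with both parts of the remainder. It uses no weighted Lipschitz estimate, no case distinction for the remainder, no divergence operator and no approximation argument.
\item[(ii)] by the same proof, the stronger bound $d_K(F,N)\leq A(F)+2B(F)$, which to the best of our knowledge is new.
\item[(iii)] as consequences, a bound of the divergence type considered in \cite{ERTZ}, and a bound for Rademacher averages in terms of small ball probabilities alone.
\end{itemize}
Section \ref{sec:prelim} fixes the notation and contains, with proofs, the two classical lemmas we need. The Berry-Esseen bound is proved in Section \ref{sec:bound} and is specialized to the first chaos in Section \ref{sec:first}.

\section{Preliminaries}\label{sec:prelim}

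\subsection{Rademacher sequences and chaotic decomposition.}
Let $P$ be the uniform product measure on $\Omega:=\{-1,+1\}^{\N}$ and let $X_k$, $k\in\N$, be the coordinate maps. The products $X_S:=\prod_{k\in S}X_k$, indexed by the finite sets $S\subset\N$, form an orthonormal basis of $L^2(\Omega)$, see \cite[Section 6]{Pri}. Thus $G=\sum_S\widehat G(S)X_S$ with $\widehat G(S):=\E[GX_S]$ for every $G\in L^2(\Omega)$. The terms with $|S|=n$ make up the component of $G$ in the $n$th Rademacher chaos.

\subsection{Discrete Malliavin operators.}
Let $G_k^\pm$ be the functional $G$ evaluated with the $k$th coordinate set to $\pm1$. The gradient $DG=(D_kG)_{k\in\N}$ is given by
$$D_kG:=\tfrac12\,(G_k^+-G_k^-)\,,$$
so that $D_kG$ does not depend on the $k$th coordinate. Since flipping a coordinate preserves $P$, each $D_k$ is a contraction on $L^2(\Omega)$. It can therefore be applied term by term, which gives
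\begin{equation}\label{eq:D}
D_kG=\sum_{S\ni k}\widehat G(S)X_{S\setminus\{k\}}\qquad\text{and}\qquad \E\big[\|DG\|_{\ell^2(\N)}^2\big]=\sum_S|S|\,\widehat G(S)^2\,.
\end{equation}
We write $G\in\dom(D)$ if the last sum is finite. For centred $F\in L^2(\Omega)$ the inverse Ornstein-Uhlenbeck operator is defined by
$$L^{-1}F:=-\sum_{S\neq\emptyset}\frac{\widehat F(S)}{|S|}\,X_S\,,$$
and $L^{-1}F\in\dom(D)$ by \eqref{eq:D}. These definitions agree with those of \cite{KRT}. The usual integration-by-parts formula (cf.\ \cite{NPR,Pri}) takes the following form.

\begin{lemma}\label{lem:ibp}
If $F,G\in L^2(\Omega)$ and $\E[F]=0$, then $\E[FG]=\sum_{k=1}^\infty\E[(-D_kL^{-1}F)(D_kG)]$.
\end{lemma}
\begin{proof}
By \eqref{eq:D} and Parseval's identity, the $k$th summand is $\sum_{S\ni k}|S|^{-1}\widehat F(S)\widehat G(S)$. Each $S$ occurs for exactly $|S|$ values of $k$, and $\sum_S|\widehat F(S)\widehat G(S)|<\infty$. Hence the sum over $k$ equals $\sum_{S\neq\emptyset}\widehat F(S)\widehat G(S)=\E[FG]$.
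\end{proof}

\subsection{Stein's method for normal approximation.}
Let $\Phi$ and $\varphi$ be the distribution function and the density of $N$. The next lemma is a reformulation of well-known facts, cf.\ \cite[Lemmas 2.2 and 2.3]{CGS}.

\begin{lemma}\label{lem:stein}
For every $x\in\R$ there is a continuous and piecewise continuously differentiable function $f:\R\to\R$ whose left derivative $f'$ satisfies, for all $z\in\R$,
\begin{equation}\label{eq:stein}
f'(z)-zf(z)=\1_{\{z\leq x\}}-\Phi(x)\qquad\text{and}\qquad f'(z)=g(z)-\1_{\{z>x\}}\,,
\end{equation}
where $g$ is a continuous distribution function. In particular, $|f'|\leq1$.
\end{lemma}
\begin{proof}
Let $m(z):=\Phi(z)/\varphi(z)=\int_0^\infty e^{zt-t^2/2}\,dt$. Its derivative $m'(z)=1+zm(z)=\int_0^\infty te^{zt-t^2/2}\,dt$ is increasing and tends to $0$, as $z\to-\infty$. Put
$$f(z):=\begin{cases}(1-\Phi(x))\,m(z)\,,&z\leq x\,,\\ \Phi(x)\,m(-z)\,,&z\geq x\,,\end{cases}$$
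where the two expressions agree at $z=x$. Then
$$g(z):=zf(z)+1-\Phi(x)=\begin{cases}(1-\Phi(x))\,m'(z)\,,&z\leq x\,,\\ 1-\Phi(x)\,m'(-z)\,,&z\geq x\,,\end{cases}$$
is continuous and increases from $0$ to $1$. Differentiating $f$ gives the second identity in \eqref{eq:stein}, and the first one follows by inserting the definition of $g$.
\end{proof}

\section{The Berry-Esseen bound}\label{sec:bound}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
For every $F\in\dom(D)$ with $\E[F]=0$ one has
$$d_K(F,N)\leq A(F)+2B(F)\,.$$
In particular, \eqref{eq:KRT} holds.
\end{theorem}

\begin{remark}
The assumptions are exactly those of \cite[Theorem 3.1]{KRT}, and \eqref{eq:KRT} follows because its two middle terms are non-negative. Note also that $(D_kF)\,D_kh(F)\geq0$ for every non-decreasing function $h$. Thus $B(F)$ is well defined in $[0,\infty]$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
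Put $u_k:=-D_kL^{-1}F$ and $\Gamma:=\sum_ku_kD_kF$. Since $F$ and $L^{-1}F$ belong to $\dom(D)$, we have $\sum_k\E|u_kD_kF|<\infty$. For a bounded measurable function $h:\R\to\R$ let
$$T_k(h):=\frac12\int_{F_k^-}^{F_k^+}\Big(h(t)-\frac{h(F_k^+)+h(F_k^-)}{2}\Big)\,dt\,,$$
which is half the error of the trapezoidal rule. If $h$ is non-decreasing, then $h(t)$ lies between $h(F_k^-)$ and $h(F_k^+)$ and so is within $|D_kh(F)|$ of their mean. Therefore,
\begin{equation}\label{eq:trapez}
|T_k(h)|\leq(D_kF)\,D_kh(F)\qquad\text{for non-decreasing }h\,.
\end{equation}

Fix $x\in\R$ and take $f$ and $g$ from Lemma \ref{lem:stein}. As $f$ is Lipschitz, $f(F)\in L^2(\Omega)$. By Lemma \ref{lem:ibp}, and by averaging over $X_k$, on which $u_kD_kF$ does not depend, we get, respectively,
$$\E[Ff(F)]=\sum_{k=1}^\infty\E[u_kD_kf(F)]\quad\text{and}\quad\E[\Gamma f'(F)]=\sum_{k=1}^\infty\E\Big[u_k(D_kF)\,\frac{f'(F_k^+)+f'(F_k^-)}{2}\Big]\,.$$
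The $k$th terms of these two series differ by $\E[u_kT_k(f')]$. Hence the first identity in \eqref{eq:stein} yields
\begin{equation}\label{eq:identity}
P(F\leq x)-\Phi(x)=\E[(1-\Gamma)f'(F)]-\sum_{k=1}^\infty\E[u_kT_k(f')]\,.
\end{equation}

The first term on the right has modulus at most $A(F)$, since $|f'|\leq1$. For the second, recall that $f'=g-\1_{(x,\infty)}$. Each of the two functions $h=g$ and $h=\1_{(x,\infty)}$ has the form $h(z)=\int\1_{\{z>y\}}\,\mu(dy)$ for a probability measure $\mu$ on $\R$. For such an $h$, \eqref{eq:trapez} and Tonelli's theorem give
\begin{equation}\label{eq:mixture}
\sum_{k=1}^\infty\E|u_kT_k(h)|\leq\int_\R\sum_{k=1}^\infty\E\big[|u_k|\,(D_kF)\,D_k\1_{\{F>y\}}\big]\,\mu(dy)\leq B(F)\,.
\end{equation}
Since $T_k$ is linear, the series in \eqref{eq:identity} has modulus at most $2B(F)$. As $x$ was arbitrary, the theorem follows.
\end{proof}

A bound of the type obtained in \cite{ERTZ} is a quick consequence. Here, the divergence operator $\delta$ is the adjoint of $D:\dom(D)\subset L^2(\Omega)\to L^2(\Omega\times\N)$.

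\begin{corollary}
Let $F\in\dom(D)$ be centred and suppose that $v:=(DF)|DL^{-1}F|\in\dom(\delta)$. Then $d_K(F,N)\leq A(F)+\E|\delta(v)|$.
\end{corollary}
\begin{proof}
Fix $x\in\R$ and let $h_n(z):=\min\{1,n(z-x)_+\}-\frac12$. This function is Lipschitz, so that $h_n(F)\in\dom(D)$ and
$$\sum_{k=1}^\infty\E[v_kD_kh_n(F)]=\E[h_n(F)\delta(v)]\leq\tfrac12\,\E|\delta(v)|\,.$$
The variables $v_kD_kh_n(F)$ are non-negative and converge pointwise to $v_kD_k\1_{\{F>x\}}$, as $n\to\infty$. Fatou's lemma shows that $2B(F)\leq\E|\delta(v)|$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
Let us separate what is borrowed in the proof of Theorem \ref{thm:main} from what is added. Pairing Stein's equation with Lemma \ref{lem:ibp} is the scheme of \cite{NP,NPR}, and the use of the monotonicity of $g$ comes from \cite{SZ,LPY,ERTZ}. That averaging over $X_k$ improves the remainder was used for smooth test functions in \cite{NPR}. For linear $F$, the comparison made in $T_k$ is the zero-bias coupling of Goldstein and Reinert \cite{GR}; see \cite{Yu} for a recent application to Rademacher averages.

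The additional step is \eqref{eq:mixture}. Since $B(F)$ is a supremum over all levels and $g$ is a mixture of indicator functions, the term which accounts for the jump of $f'$ also accounts for its continuous part. This replaces both the weighted Lipschitz estimate of \cite{KRT}, which is the source of the two middle terms in \eqref{eq:KRT}, and the second integration by parts of \cite{ERTZ}. The trapezoidal rule is what keeps the constant equal to $2$. With $h(F)$ in place of the mean of $h(F_k^+)$ and $h(F_k^-)$, the right hand side of \eqref{eq:trapez} would have to be doubled.
\end{remark}

\section{An explicit bound for the first chaos}\label{sec:first}

For Rademacher averages, Theorem \ref{thm:main} gives the bound of \cite[Theorem 4.1]{KRT} without its summand $2\sum_k|a_k|^3$.

\begin{corollary}\label{cor:first}
If $F=\sum_{k=1}^\infty a_kX_k$ with $\sum_{k=1}^\infty a_k^2=1$, then
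$$d_K(F,N)\leq\sup_{x\in\R}\,\sum_{k=1}^\infty a_k^2\,P\big(x-|a_k|<F-a_kX_k\leq x+|a_k|\big)\,.$$
\end{corollary}
\begin{proof}
Here $D_kF=-D_kL^{-1}F=a_k$, whence $A(F)=0$. Moreover,
$$2a_kD_k\1_{\{F>x\}}=|a_k|\,\1_{\{x-|a_k|<F-a_kX_k\leq x+|a_k|\}}\,,$$
so that the supremum in the statement equals $2B(F)$.
\end{proof}

\begin{remark}
Let $n$ be even and $F=n^{-1/2}(X_1+\ldots+X_n)$. The variable $F-n^{-1/2}X_k$ takes values in a lattice of span $2n^{-1/2}$, of which each interval in Corollary \ref{cor:first} contains exactly one point. Hence $2B(F)=\binom{n-1}{n/2}2^{1-n}=P(F=0)$. On the other hand, $d_K(F,N)\geq\frac12P(F=0)$ because $\Phi$ is continuous. Thus $A(F)=0$ and $0<B(F)\leq d_K(F,N)\leq2B(F)$, so that the factor $2$ in Theorem \ref{thm:main} cannot be replaced by a number less than $1$.
\end{remark}

\end{document}
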